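\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hmargin=2.5cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Non-diagonal critical sections of the cube]{A short proof of the existence of non-diagonal critical central sections of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambrus and G\'argy\'an proved that for every $n\geq4$ the $n$-dimensional cube has a non-diagonal critical central section whose normal vector has no zero coordinate. We derive this from the Cauchy--Schwarz inequality and the intermediate value theorem. We also give a short proof of the companion result, due to Pournin, that the main diagonal section is strictly locally maximal for $n\geq4$. The same calculation shows that the critical directions constructed here are saddle points. Neither Fourier analysis nor decay estimates for the Laplace--P\'olya integral are needed.
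\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $Q_n=[-\frac12,\frac12]^n$. The subject of this note is the \emph{central section function}
\[
\sigma(\vv)=\mathrm{Vol}_{n-1}(Q_n\cap\vv^\perp),\qquad \vv\in\R^n\setminus\{\mathbf 0\},
\]
which is homogeneous of degree zero and symmetric in the coordinates of $\vv$. Its global extrema are classical. The minimum is attained at $(1,0,\ldots,0)$, by Hadwiger~\cite{Hadwiger} and Hensley~\cite{Hensley}, and the maximum at $(1,1,0,\ldots,0)$, by Ball~\cite{Ball}.

A \emph{critical direction} is a critical point of $\sigma$ on the unit sphere $S^{n-1}$, and the section orthogonal to it is a \emph{critical section}. Characterizations were given by Ivanov and Tsiutsiurupa~\cite{IT} and by Ambrus~\cite{Ambrus}. A direction and its section are \emph{diagonal} if all non-zero coordinates of the direction have the same absolute value. The \emph{main diagonal} is spanned by $\one n=(1,\ldots,1)\in\R^n$.

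We give new proofs of two theorems. The first is due to Pournin~\cite{Pournin} and was reproved by Ambrus and G\'argy\'an~\cite{AG}.

\begin{theorem}\label{thm:localmax}
If $n\geq4$, then the restriction of $\sigma$ to $S^{n-1}$ has a strict local maximum at $\one n/\sqrt n$.
\end{theorem}

Ambrus~\cite{Ambrus} showed that every critical direction is diagonal when $n\leq3$, and that the direction of $(2,2,1,1)$ is critical when $n=4$. The main result of \cite{AG} extends the latter phenomenon to all higher dimensions.

\begin{theorem}\label{thm:nondiag}
If $n\geq4$, then $Q_n$ has a critical direction which is not diagonal and has no zero coordinate.
\end{theorem}

In \cite{AG} both theorems rest on an inductive estimate for the ratios $J_n(r+2)/J_n(r)$ of the Laplace--P\'olya integral $J_n(r)=\frac1\pi\int_{\R}(\frac{\sin t}{t})^n\cos(rt)\dd t$, a method developed further in \cite{AG2}. The proof of Theorem~\ref{thm:nondiag} combines this estimate with the Fourier-analytic characterization of critical directions, the differentiation of an oscillatory integral, and the evaluation of two non-central sections. A deduction from Theorem~\ref{thm:localmax} and Ball's theorem is also sketched there. Both routes depend on the second-order behavior of $\sigma$ at the main diagonal.

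We keep the family of normal vectors $(a,a,1,\ldots,1)$ used in \cite{AG}, but examine it away from the main diagonal, at $a=\sqrt{n-2}$. There a first derivative suffices, and its sign is given by part (i) of the next proposition. Part (ii) is needed only for Theorem~\ref{thm:localmax} and for the saddle point property. The ratio estimate of \cite{AG} is neither used nor reproved.

\begin{proposition}\label{prop:IH}
Let $m\geq2$, let $Y_m$ be the sum of $m$ independent random variables uniform on $[-\frac12,\frac12]$, and let $f_m$ be its continuous density. Then
\begin{itemize}
\item[(i)] $\E|Y_m|<\sqrt m/4$;
\item[(ii)] the function $F_m(u)=f_m(\sqrt u)$ is convex on $[0,\infty)$, and it is not affine on $[0,1]$.
\end{itemize}
\end{proposition}

We prove both parts by viewing $Y_m$ as a coordinate of a random walk in $\R^3$. This is a known device in cube slicing, see K\"onig and Koldobsky~\cite{KK} and Chasapis, K\"onig and Tkocz~\cite{CKT}. The bound in (i) is also known: apart from strictness, it is a case of the sharp Khinchin inequality of Lata{\l}a and Oleszkiewicz~\cite{LO}. First absolute moments were recently used, in a different way, in the elementary proof of Ball's theorem by Tang and Tkocz~\cite{TT1,TT2}. For more background we refer to the survey \cite{NT}.

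\section{Preliminaries}\label{sec:prelim}

Let $X_1,X_2,\ldots$ be independent and uniform on $[-\frac12,\frac12]$, and write $t_+=\max\{t,0\}$. For $\vv\in(0,\infty)^n$, the density of $\sum_{i=1}^n v_iX_i$ is given by the classical formula
\begin{equation}\label{eq:density}
f_{\vv}(x)=\frac1{(n-1)!\,v_1\cdots v_n}\sum_{\eps\in\{-1,1\}^n}\eps_1\cdots\eps_n\Big(x+\frac{\langle\eps,\vv\rangle}2\Big)_+^{n-1},
\end{equation}
where $t_+^0$ is the indicator of $t>0$. It follows by induction, since adding $v_nX_n$ turns a distribution function $G$ into the density $\big(G(x+\frac{v_n}2)-G(x-\frac{v_n}2)\big)/v_n$. As $(X_1,\ldots,X_n)$ is uniform on $Q_n$, slicing the cube orthogonally to $\vv$ gives
\[
\sigma(\vv)=|\vv|\,f_{\vv}(0).
\]
In particular, \eqref{eq:density} shows that $\sigma$ is of class $C^2$ on $(0,\infty)^n$ when $n\geq4$.

From now on $n\geq4$ and $m=n-2$. As in \cite{Ambrus}, we separate two coordinates from the others. For $a,b>0$, the trapezoidal density of $aX_1+bX_2$ can be written as
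\[
x\longmapsto\frac1{ab}\int_{|a-b|/2}^{(a+b)/2}\chi_{[-r,r]}(x)\dd r,
\]
where $\chi$ denotes an indicator function. The density at $0$ of $aX_1+bX_2+Y_m$, with independent summands, is the expectation of this function at $x=-Y_m$. Hence
\begin{equation}\label{eq:two}
\sigma(a,b,\one m)=\frac{\sqrt{a^2+b^2+m}}{ab}\int_{|a-b|/2}^{(a+b)/2}\Pro(|Y_m|\leq r)\dd r.
\end{equation}
We shall use the notation $\vv(a)=(a,a,\one m)$.

\section{Properties of the Irwin--Hall distribution}\label{sec:IH}

By Archimedes' theorem, each coordinate of a uniform random point on the centered sphere of radius $R$ in $\R^3$ is uniform on $[-R,R]$. We may therefore realize $Y_m$ as the first coordinate of the rotationally invariant random vector
\[
Z_m=\xi_1+\cdots+\xi_m,
\]
where the $\xi_i$ are independent and uniform on the centered sphere of radius $\frac12$. By the same theorem, $|Z_2|^2=\frac12+2\langle\xi_1,\xi_2\rangle$ is uniform on $[0,1]$. Thus $Z_2$ has a density in $\R^3$, and so does $Z_m$ for every $m\geq2$.

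\begin{proof}[Proof of Proposition~\ref{prop:IH}(i)]
Conditionally on $|Z_m|$, the variable $Y_m$ is uniform on $[-|Z_m|,|Z_m|]$. Since $|Z_m|$ is not constant, the Cauchy--Schwarz inequality gives
\[
\E|Y_m|=\frac12\,\E|Z_m|<\frac12\sqrt{\E|Z_m|^2}=\frac{\sqrt m}4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:IH}(ii)]
Write the density of $Z_m$ as $\rho_m(|z|^2)$. Integrating it over the plane $z_1=\sqrt u$ in polar coordinates, we get
\begin{equation}\label{eq:marginal}
F_m(u)=\pi\int_u^\infty\rho_m(s)\dd s.
\end{equation}
For convexity it is thus enough to show that $\rho_m$ can be chosen non-increasing.

We have $f_2(x)=(1-|x|)_+$, while $f_3(x)$ equals $\frac34-x^2$ for $|x|\leq\frac12$ and $\frac12(\frac32-|x|)_+^2$ otherwise. Differentiating \eqref{eq:marginal} yields Rayleigh's formulae~\cite{Rayleigh}
\[
\pi\rho_2(u)=\frac{\chi_{(0,1)}(u)}{2\sqrt u},\qquad
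\pi\rho_3(u)=\min\Big\{1,\Big(\frac3{4\sqrt u}-\frac12\Big)_+\Big\},
\]
and both functions are non-increasing on $(0,\infty)$. Every $m\geq2$ is a sum of $2$'s and $3$'s, so it remains to recall the standard fact that a convolution of radially non-increasing densities is radially non-increasing. Indeed, such densities are mixtures of uniform densities on centered balls, and the volume of the intersection of two balls does not increase as their centers move apart.

Finally, by \eqref{eq:density}, the step function $f_m^{(m-1)}$ jumps by $(-1)^k\binom mk$ at $k-\frac m2$ for $k=0,\ldots,m$. One of these points is $0$ or $\frac12$. Hence $f_m(x)=F_m(x^2)$ is not a polynomial on $[-1,1]$, and $F_m$ is not affine on $[0,1]$.
\end{proof}

\section{Strict local maximality of the main diagonal section}\label{sec:localmax}

We first show that a small rotation of the first two coordinates of $\vv(a)$ decreases the volume of the section.

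\begin{lemma}\label{lem:rotation}
Let $a\geq1$ and $\gamma_a(\theta)=\big(a(\cos\theta+\sin\theta),\,a(\cos\theta-\sin\theta),\,\one m\big)$. There is a constant $c>0$, depending on $a$ and $m$, such that
\[
\sigma(\gamma_a(\theta))=\sigma(\vv(a))-c\,\theta^2+o(\theta^2)\qquad\text{as }\theta\to0.
\]
\end{lemma}

\begin{proof}
The continuous function $h(u)=\int_0^1F_m(a^2s^2u)\dd s$ satisfies $\Pro(|Y_m|\leq a\sqrt u)=2a\sqrt u\,h(u)$. Let $|\theta|<\pi/4$ and $\tau=\sin^2\theta$. Substituting $r=a\sqrt u$ in \eqref{eq:two}, we obtain
\[
\frac{\sigma(\gamma_a(\theta))}{\sqrt{2a^2+m}}=\frac1{1-2\tau}\int_\tau^{1-\tau}h(u)\dd u=\int_0^1h(u)\dd u-\Delta\,\tau+o(\tau),
\]
where
\begin{align*}
\Delta&=h(0)+h(1)-2\int_0^1h(u)\dd u\\
&=\int_0^1\Big(F_m(0)+F_m(a^2s^2)-2\int_0^1F_m(a^2s^2u)\dd u\Big)\dd s.
\end{align*}
The expression in large parentheses is twice the average height, above the graph of $F_m$, of its chord over $[0,a^2s^2]$. It is continuous in $s$. By Proposition~\ref{prop:IH}(ii), it is non-negative for all $s$ and positive for $s=1$. Hence $\Delta>0$.
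\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:localmax}]
The gradient of $\sigma$ at $\one n$ is parallel to $\one n$ by symmetry and orthogonal to $\one n$ by homogeneity, so it vanishes. Again by symmetry, the Hessian at $\one n$ has equal diagonal entries and equal off-diagonal entries. Thus, for some $\lambda,\kappa\in\R$,
\[
\sigma(\one n+\xx)=\sigma(\one n)+\lambda|\xx|^2+\kappa\langle\xx,\one n\rangle^2+o(|\xx|^2).
\]
Since $\gamma_1(\theta)=\one n+\theta(1,-1,0,\ldots,0)+O(\theta^2)$, Lemma~\ref{lem:rotation} gives $2\lambda=-c<0$. Therefore $\sigma(\one n+\xx)<\sigma(\one n)$ for all sufficiently small non-zero $\xx\perp\one n$. After normalization, these vectors $\one n+\xx$ fill a punctured neighborhood of $\one n/\sqrt n$ in $S^{n-1}$.
\end{proof}

\section{Construction of non-diagonal critical sections}\label{sec:nondiag}

The following argument is independent of Section~\ref{sec:localmax} and of Proposition~\ref{prop:IH}(ii).

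\begin{proof}[Proof of Theorem~\ref{thm:nondiag}]
For $a>0$, consider the positive continuous functions
\[
p(a)=\Pro(|Y_m|\leq a),\qquad \mu(a)=\E\big(|Y_m|\ \big|\ |Y_m|\leq a\big).
\]
By \eqref{eq:two},
\[
\Phi(a):=\sigma(\vv(a))=\frac{\sqrt{2a^2+m}}{a^2}\int_0^ap(r)\dd r.
\]
The integral equals $\E(a-|Y_m|)_+=p(a)(a-\mu(a))$. Consequently,
\begin{equation}\label{eq:derivative}
\begin{split}
\Phi'(a)&=\frac{\sqrt{2a^2+m}}{a^2}\,p(a)-\frac{2(a^2+m)}{a^3\sqrt{2a^2+m}}\,p(a)\big(a-\mu(a)\big)\\
&=\frac{2(a^2+m)\,p(a)}{a^3\sqrt{2a^2+m}}\,\Big(\mu(a)-\frac{ma}{2(a^2+m)}\Big).
\end{split}
\end{equation}
At $a=\sqrt m$ the last factor is at most $\E|Y_m|-\sqrt m/4$, which is negative by Proposition~\ref{prop:IH}(i). As $a\to\infty$, it tends to $\E|Y_m|>0$. Hence $\Phi'(a_n)=0$ for some $a_n>\sqrt m$.

By symmetry, $\nabla\sigma(\vv(a_n))=(\alpha,\alpha,\beta,\ldots,\beta)$ for some $\alpha,\beta\in\R$. Here $2\alpha=\Phi'(a_n)=0$, and homogeneity gives $2a_n\alpha+m\beta=0$. The gradient therefore vanishes, so the direction of $(a_n,a_n,1,\ldots,1)$ is critical. It has no zero coordinate, and it is not diagonal because $a_n>1$.
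\end{proof}

The zero $a_n$ is unique in $[\sqrt m,\infty)$, since on this interval $\mu$ is non-decreasing and $a/(a^2+m)$ is strictly decreasing. For example, if $n=4$, then $\mu(a)=\frac13$ for $a\geq1$, and $\Phi'(a)=0$ reads $a^2-3a+2=0$. So $a_4=2$, and we recover the vector $(2,2,1,1)$ of \cite{Ambrus}.

\section{On the saddle point property}\label{sec:saddle}

Ambrus and G\'argy\'an~\cite[Section~6]{AG} also showed that their critical directions are not locally extremal, by testing the Hessian on the vector $(1,-1,0,\ldots,0)$. This is the tangent direction of $\gamma_a$ at $\theta=0$, so here no further calculation is required. By Lemma~\ref{lem:rotation}, no vector $\vv(a)$ with $a\geq1$ is a local minimum point of $\sigma$. On the other hand, the last factor in \eqref{eq:derivative} changes sign from negative to positive at $a_n$. Thus $\Phi$ has a strict local minimum at $a_n$, and $\vv(a_n)$ is not a local maximum point of $\sigma$. By homogeneity, $\vv(a_n)/|\vv(a_n)|$ is a saddle point of $\sigma$ on $S^{n-1}$ for every $n\geq4$.

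\begin{thebibliography}{99}

\bibitem{Ambrus} G. Ambrus, \emph{Critical central sections of the cube}, Proc. Amer. Math. Soc. \textbf{150} (2022), 4463--4474.

\bibitem{AG} G. Ambrus and B. G\'argy\'an, \emph{Non-diagonal critical central sections of the cube}, Adv. Math. \textbf{441} (2024), 109524; arXiv:2307.03792.

\bibitem{AG2} G. Ambrus and B. G\'argy\'an, \emph{Estimates on the decay of the Laplace--P\'olya integral}, arXiv:2412.12835.

\bibitem{Ball} K. Ball, \emph{Cube slicing in $\R^n$}, Proc. Amer. Math. Soc. \textbf{97} (1986), 465--473.

\bibitem{CKT} G. Chasapis, H. K\"onig and T. Tkocz, \emph{From Ball's cube slicing inequality to Khinchin-type inequalities for negative moments}, arXiv:2011.12251.

\bibitem{Hadwiger} H. Hadwiger, \emph{Gitterperiodische Punktmengen und Isoperimetrie}, Monatsh. Math. \textbf{76} (1972), 410--418.

\bibitem{Hensley} D. Hensley, \emph{Slicing the cube in $\R^n$ and probability}, Proc. Amer. Math. Soc. \textbf{73} (1979), 95--100.

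\bibitem{IT} G. Ivanov and I. Tsiutsiurupa, \emph{On the volume of sections of the cube}, Anal. Geom. Metr. Spaces \textbf{9} (2021), 1--18.

\bibitem{KK} H. K\"onig and A. Koldobsky, \emph{On the maximal measure of sections of the $n$-cube}, in: Geometric Analysis, Mathematical Relativity, and Nonlinear Partial Differential Equations, Contemp. Math. \textbf{599}, Amer. Math. Soc., 123--155.

\bibitem{LO} R. Lata{\l}a and K. Oleszkiewicz, \emph{A note on sums of independent uniformly distributed random variables}, Colloq. Math. \textbf{68} (1995), 197--206.

\bibitem{NT} P. Nayar and T. Tkocz, \emph{Extremal sections and projections of certain convex bodies: a survey}, in: Harmonic Analysis and Convexity, De Gruyter, Berlin, 2023, 343--390.

\bibitem{Pournin} L. Pournin, \emph{Local extrema for hypercube sections}, arXiv:2203.15054.

\bibitem{Rayleigh} Lord Rayleigh, \emph{On the problem of random vibrations, and of random flights in one, two, or three dimensions}, Philos. Mag. (6) \textbf{37} (1919), 321--347.

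\bibitem{TT1} C. Tang and T. Tkocz, \emph{Szarek and Ball made simple}, arXiv:2610.28384.

\bibitem{TT2} C. Tang and T. Tkocz, \emph{Cube slicing from within}, arXiv:2612.16009.

\end{thebibliography}

\end{document}
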